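\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\vsn}{V^{s\natural}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Co}{\mathit{Co}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{sthm}{Theorem}
\numberwithin{equation}{section}

\title{The Trace Functions of the Conway Moonshine Module}
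\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duncan and Mack-Crane that the graded
traces of Conway's group on its moonshine module are normalized principal
moduli, and of their companion theorem for the canonically-twisted module.
As in their work, the problem is to identify the traces with eta quotients
studied by Conway--Norton and Queen. They solve it by constructing an $N=1$
superconformal structure. We use instead an inequality in Euclidean space,
obtained from Schur's lemma, and the fact that a modular function without
poles is constant.
\end{abstract}

\section{Introduction}

Let $\HH$ be the upper half-plane, and write $\ex(t):=e^{2\pi it}$ and
$q:=\ex(\tau)$ for $\tau\in\HH$. If $\Gamma<\SL_2(\RR)$ is commensurable with
$\SL_2(\ZZ)$, then $\Gamma\backslash\HH$ becomes a compact Riemann surface when
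its cusps are added. A holomorphic function on $\HH$ that induces an isomorphism
from this surface to the Riemann sphere is a \emph{principal modulus} for
$\Gamma$, and in that case $\Gamma$ has \emph{genus zero}. A principal modulus
is \emph{normalized} if its expansion has the form $q^{-1}+O(q)$.

\subsection{Conway Moonshine}

Monstrous moonshine, conjectured by Conway--Norton \cite{CN} and proved by
Borcherds \cite{B}, states that the graded traces of the monster on the module
of Frenkel--Lepowsky--Meurman \cite{FLM} are normalized principal moduli.
There is a parallel theory for the automorphism group $\Co_0$ of the Leech
lattice $\Lambda$. For $g\in\Co_0$, acting on $\fa:=\Lambda\otimes\CC$, put
\begin{gather}
 \chi_g:=\tr_\fa g,\qquad \eta_g(\tau):=q\prod_{n>0}\det(1-q^ng).
\end{gather}
It has been known since the work of Conway--Norton and Queen \cite{Q} that
$\eta_g(\tau)/\eta_g(2\tau)$ is a principal modulus. Its constant term is
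$-\chi_g$, so in general it is not normalized.

Duncan and Mack-Crane \cite{DM} defined an action of $\Co_0$ on a super vertex
operator algebra $\vsn$ and on its canonically-twisted module $\vsn_\tw$. Write
$T^s_g$ and $T^s_{g,\tw}$ for the resulting graded super traces. In this note
we reprove their main results, Theorems 4.9 and 4.10 of \cite{DM}. (Since
$T^s_g$ is a series in $q^{1/2}$, its normalization refers, here and there,
to $T^s_g(2\tau)$.)

\begin{sthm}[\textbf{\ref{thm:main1}}]
For every $g\in\Co_0$, the function $T^s_g(2\tau)$ is the normalized principal
modulus of a genus zero group.
\end{sthm}

\begin{sthm}[\textbf{\ref{thm:main2}}]
If $g\in\Co_0$ fixes a non-zero vector of $\Lambda$, then $T^s_{g,\tw}=-\chi_g$.
Otherwise $T^s_{g,\tw}$ is a principal modulus for a genus zero group.
\end{sthm}

By construction each trace is a combination of four eta products. The work in
both theorems lies in showing that this combination collapses to one eta product
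plus a constant. Equivalently, a certain difference of traces $W_g(\tau)$,
defined in \eqref{eqn:Wg}, must equal $\chi_g$.

The proof of this identity in \cite{DM} builds on \cite{D}. It introduces a
second super vertex operator algebra $V^{f\natural}$, describes its vertex
operators and invariant bilinear form, and uses the Golay code to produce a
$\Co_0$-invariant $N=1$ element. The Ramond algebra and the fusion rules then
give embeddings between graded pieces of two modules. Finally, a Hecke operator
calculation for $g=e$ shows that these embeddings are isomorphisms.

None of these steps is needed here. The function $W_g$ is a theta series divided
by $\eta^{12}$, so it is a modular function. At any cusp its exponents are
bounded below by numbers of the form $\frac12(|y|^2-1)$, with $y\in\RR^{12}$.
We show that $|y|^2$ is a weighted average of squares of odd integers. Hence
$W_g$ has no poles, and is constant. The argument is the same for every $g$, and
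uses no vertex operators.

Apart from textbook material on spin groups and theta functions, we quote two
things: the Schur multiplier and smallest character degrees of Conway's group
(\S\ref{sec:conway}), and the genus zero property of the eta quotients themselves
(Theorem \ref{thm:CNQ}). Both are quoted in \cite{DM} as well. The second was
verified class by class in \cite{CN,Q}, and we do not reprove it. It makes no
reference to $\vsn$, and it enters only after the traces have been evaluated.
From \cite{DM} we assume only definitions.

\subsection{Related Work}

Our argument starts from the $\Co_0$-invariant spinor of Duncan \cite{D}, and
we obtain it by the count of character degrees found in the proof of
\cite[Proposition 4.4]{DM}. The norm formula in Lemma \ref{lem:spinor} is
equivalent to the vanishing of the four-form attached to this spinor. That
vanishing is derived from the Golay code in \cite{D,DM}, and is interpreted as
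quantum error correction by Harvey--Moore \cite{HM}. Here it comes from Schur's
lemma.

In physical language, Proposition \ref{prop:ineq} is the bound $L(0)\geq c/24$
that supersymmetry imposes on the twisted Ramond sectors of $V^{f\natural}$. (See
Furet--Johnson-Freyd \cite{FJ} for the ground states of the twisted sectors.) Our
direct proof is a second moment estimate, in the spirit of Mandelstam--Tamm
\cite{MT}. The theta function expressions of \S\ref{sec:theta} are standard. They
appear, for example, in \cite[\S2.3]{AOT}, where the constancy of $W_g$ is
explained by supersymmetry. The use of the modularity of theta products to
exclude poles of an index is familiar from Liu's proof of Witten rigidity
\cite{L}.

\subsection{Organization}

The graded spaces from which $\vsn$ is built are recalled in \S\ref{sec:va}. We
prove the inequality in \S\ref{sec:gps}, and deduce the two theorems in
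\S\ref{sec:moon}.

\section{Clifford Modules}\label{sec:va}

Let $\Spin(24)$ be the compact spin group of $\Lambda\otimes\RR$, and let $S$ be
its complex spin representation, of dimension $2^{12}$. We give $S$ an invariant
Hermitian inner product. As graded $\Spin(24)$-modules, the Clifford module super
vertex operator algebra of $\fa$ and its canonically-twisted module are
\begin{gather}
 A=\bigwedge\Big(\bigoplus_{n>0}\fa(\tfrac12-n)\Big),\qquad
 A_\tw=\bigwedge\Big(\bigoplus_{n>0}\fa(-n)\Big)\otimes S.
\end{gather}
Here $\fa(-r)$ is a copy of $\fa$ in degree $r$, and $S$ has degree $\frac32$.
(Cf.\ \cite[\S\S2.3, 3.1]{DM}, where $S$ is called $\mathrm{CM}$.) This is all
the structure that the traces depend on.

Write $L(0)$ for the degree operator. For a graded submodule $U$ and
$h\in\Spin(24)$, set $\ch_U(h):=\tr_U hq^{L(0)-1/2}$. If $g$ is the image of $h$
in $\SO(24)$, then
\begin{gather}\label{eqn:ch}
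\begin{split}
 \ch_A(h)&=q^{-1/2}\prod_{n>0}\det(1+q^{n-1/2}g),\\
 \ch_{A_\tw}(h)&=(\tr_Sh)\,q\prod_{n>0}\det(1+q^{n}g).
\end{split}
\end{gather}

\section{Groups}\label{sec:gps}

We fix notation for weights in \S\ref{sec:spin}, and prove the key inequality in
\S\ref{sec:conway}.

\subsection{The Spin Group}\label{sec:spin}

Let $\zz\in\Spin(24)$ be one of the two elements lying over $-\Id$. Any given
element of $\Spin(24)$ lies in a maximal torus. We write the Lie algebra of such
a torus as $\{H_y\mid y\in\RR^{12}\}$, where $H_y$ acts on a vector of weight
$\mu$ by $2\pi i\,\mu\cdot y$. In the usual coordinates the weights of $\fa$ are
$\pm u_1,\dots,\pm u_{12}$, for $u_j$ the standard basis of $\RR^{12}$, and the
weights of $S$ are the vectors $(\pm\frac12,\dots,\pm\frac12)$. All have
multiplicity one.

Put $\rho:=(\frac12,\dots,\frac12)$. The elements over $-\Id$ are $\exp H_\rho$
and $\exp H_{\rho-u_1}$. Changing the sign of the first coordinate if necessary,
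we always arrange that
\begin{gather}
 \zz=\exp H_\rho.
\end{gather}
For $\lambda\in\ZZ^{12}\cup(\ZZ+\frac12)^{12}$ the sum
$\sigma(\lambda):=\sum_j\lambda_j$ is an integer, and $\zz$ acts on vectors of
weight $\lambda$ by $(-1)^{\sigma(\lambda)}$. We write $U^0$ and $U^1$ for the
$+1$ and $-1$ eigenspaces of $\zz$ on a module $U$. Thus $S^0$ has dimension
$2048$, and its weights are the vectors $\rho-\delta$, where
$\delta\in\{0,1\}^{12}$ has an even number of ones.

Define
\begin{gather}
 M:=\left\{\lambda\in\ZZ^{12}\cup(\ZZ+\tfrac12)^{12}\mid
 \sigma(\lambda)\text{ is odd}\right\}.
\end{gather}
If $\lambda\in M$ and $\delta$ is as above, then
$2\rho\cdot\lambda=\sigma(\lambda)$ is odd and $\delta\cdot\lambda$ is an
integer. Therefore
\begin{gather}\label{eqn:odd}
 2s\cdot\lambda\text{ is an odd integer, for every $\lambda\in M$ and every
 weight $s$ of $S^0$.}
\end{gather}

\subsection{The Conway Group}\label{sec:conway}

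We take two facts from \cite{ATLAS}.
\begin{itemize}
\item The group $\Co_0$ is perfect and has trivial Schur multiplier.
\item A non-trivial irreducible complex representation of
$\Co_1=\Co_0/\{\pm\Id\}$ of dimension at most $2048$ has dimension $276$, $299$
or $1771$.
\end{itemize}
By the first, every central extension of $\Co_0$ splits in exactly one way. So
the inclusion $\Co_0<\SO(24)$ lifts to a unique homomorphism $g\mapsto\wh g$
into $\Spin(24)$. Let $\wh G$ be its image. From now on, as in \cite{DM}, we take
$\zz:=\wh{-\Id}$.

\begin{lemma}\label{lem:spinor}
The group $\wh G$ fixes a unit vector $\psi\in S^0$, and
$\|X\psi\|^2=-\frac18\tr_\fa X^2$ for every $X$ in the real Lie algebra
$\so(24)$.
\end{lemma}

\begin{proof}
The action of $\wh G$ on $S^0$ factors through $\Co_1$. Each of $276$, $299$ and
$1771$ is divisible by $23$, and $2048$ is not. So $S^0$ contains the trivial
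representation, which gives $\psi$.

The adjoint action of $\wh G$ on $\so(24)$ also factors through $\Co_1$. It is
non-trivial and has dimension $276$, so it is absolutely irreducible. The
quadratic forms $\|X\psi\|^2$ and $\tr_\fa X^2$ are both $\wh G$-invariant, so
they are proportional by Schur's lemma. To find the ratio, take $X=H_{u_1}$. Its
eigenvalues on $S$ are $\pm\pi i$, so $\|X\psi\|^2=\pi^2$, while
$\tr_\fa X^2=-8\pi^2$.
\end{proof}

\begin{proposition}\label{prop:ineq}
Choose any maximal torus, with coordinates as in \S\ref{sec:spin}. If
$\exp H_x\in\wh G$, then $|\lambda+x|\geq1$ for all $\lambda\in M$.
\end{proposition}

\begin{proof}
Write $\psi=\sum_s\psi_s$ as an orthogonal sum of weight vectors, so that
$\sum_s\|\psi_s\|^2=1$. Taking $X=H_y$ in Lemma \ref{lem:spinor} and dividing by
$\pi^2$, we get
\begin{gather}\label{eqn:average}
 |y|^2=\sum_s\|\psi_s\|^2\,(2s\cdot y)^2\qquad\text{for all }y\in\RR^{12}.
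\end{gather}
Since $\exp H_x$ fixes $\psi$, we have $s\cdot x\in\ZZ$ whenever $\psi_s\neq0$.
For these $s$, the number $2s\cdot(\lambda+x)$ is an odd integer by
\eqref{eqn:odd}. So \eqref{eqn:average} expresses $|\lambda+x|^2$ as a weighted
average of odd squares.
\end{proof}

\section{Moonshine}\label{sec:moon}

In \S\ref{sec:cnstn} we recall the trace functions and isolate the term $W_g$. We
find its modular transforms in \S\ref{sec:theta}, and complete the proofs in
\S\ref{sec:pm}.

\subsection{Construction}\label{sec:cnstn}

The Conway moonshine module and its canonically-twisted module are defined in
\cite[\S4.1]{DM} as
\begin{gather}
 \vsn=A^0\oplus A_\tw^1,\qquad \vsn_\tw=A^1\oplus A_\tw^0.
\end{gather}
An element $g\in\Co_0$ acts through $\wh g$, and parity is given by $\zz$. The
graded super traces are therefore
\begin{gather}
 T^s_g=\ch_{A^0}(\wh g)-\ch_{A_\tw^1}(\wh g),\qquad
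 T^s_{g,\tw}=\ch_{A_\tw^0}(\wh g)-\ch_{A^1}(\wh g).
\end{gather}
Set $C_g:=\tr_S\zz\wh g$, and
\begin{gather}\label{eqn:Wg}
 W_g:=\ch_{A^1}(\wh g)-\ch_{A_\tw^1}(\wh g).
\end{gather}
Then $T^s_g=\ch_A(\zz\wh g)+W_g$ and $T^s_{g,\tw}=\ch_{A_\tw}(\zz\wh g)-W_g$.
By \eqref{eqn:ch} this says that
\begin{gather}\label{eqn:TW}
 T^s_g(\tau)=\frac{\eta_g(\tau/2)}{\eta_g(\tau)}+W_g(\tau),\qquad
 T^s_{g,\tw}(\tau)=C_g\eta_g(\tau)-W_g(\tau).
\end{gather}

\subsection{Theta Functions}\label{sec:theta}

Let $\eta(\tau):=q^{1/24}\prod_{n>0}(1-q^n)$. For $\alpha,\beta\in\{0,1\}$ and
$w\in\CC$, let
$\vartheta_{\alpha\beta}(w,\tau):=\sum_{n\in\ZZ+\alpha/2}
\ex(n(w+\frac\beta2))q^{n^2/2}$.
We use the following classical formulas (cf.\ \cite[Chapters V, VIII]{C}). The
Jacobi triple product gives
\begin{gather}\label{eqn:jtp}
\begin{split}
 \vartheta_{00}(w,\tau)/\eta(\tau)
 &=q^{-1/24}\prod_{n>0}(1+\ex(w)q^{n-1/2})(1+\ex(-w)q^{n-1/2}),\\
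 \vartheta_{10}(w,\tau)/\eta(\tau)
 &=2\cos(\pi w)\,q^{1/12}\prod_{n>0}(1+\ex(w)q^{n})(1+\ex(-w)q^{n}).
\end{split}
\end{gather}
The substitution $\tau\mapsto\tau+1$ exchanges $\vartheta_{00}$ with
$\vartheta_{01}$, multiplies $\vartheta_{10}$ and $\vartheta_{11}$ by
$\ex(\frac18)$, and multiplies $\eta$ by $\ex(\frac1{24})$. Also,
$\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$, and
\begin{gather}\label{eqn:inv}
 \vartheta_{\alpha\beta}(w/\tau,-1/\tau)
 =(-i)^{\alpha\beta}\sqrt{-i\tau}\;\ex\big(\tfrac{w^2}{2\tau}\big)\,
 \vartheta_{\beta\alpha}(w,\tau).
\end{gather}

For $z\in\CC^{12}$ put
$\Theta_{\alpha\beta}(z,\tau):=\eta(\tau)^{-12}\prod_{j=1}^{12}
\vartheta_{\alpha\beta}(z_j,\tau)$, and define
\begin{gather}
 W:=\tfrac12(\Theta_{00}-\Theta_{01}-\Theta_{10}+\Theta_{11}).
\end{gather}
Multiplying out the theta series, we find
\begin{gather}\label{eqn:Wseries}
 W(z,\tau)=\frac1{\eta(\tau)^{12}}\sum_{\lambda\in M}
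 \epsilon(\lambda)\,\ex(\lambda\cdot z)\,q^{|\lambda|^2/2},
\end{gather}
where $\epsilon$ is $1$ on $\ZZ^{12}$ and $-1$ on $(\ZZ+\frac12)^{12}$.

\begin{lemma}\label{lem:modular}
Let $g\in\Co_0$. Choose a maximal torus containing $\wh g$, and write
$\wh g=\exp H_x$. Then for every
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$,
\begin{gather}\label{eqn:cusp}
 W_g(\gamma\tau)=\frac1{\eta(\tau)^{12}}\sum_{\lambda\in M}\epsilon(\lambda)\,
 \ex\big(d\,\lambda\cdot x+\tfrac12cd\,|x|^2\big)\,q^{|\lambda+cx|^2/2}.
\end{gather}
\end{lemma}

\begin{proof}
We have $\zz^\beta\wh g=\exp H_{x+\beta\rho}$ and
$\tr_S\exp H_y=\prod_j2\cos(\pi y_j)$. So \eqref{eqn:ch} and \eqref{eqn:jtp} give
$\ch_A(\zz^\beta\wh g)=\Theta_{0\beta}(x,\tau)$ and
$\ch_{A_\tw}(\zz^\beta\wh g)=\Theta_{1\beta}(x,\tau)$. As $\frac12(1-\zz)$
projects onto $A^1$ and $A^1_\tw$, it follows that $W_g(\tau)=W(x,\tau)$.

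Next we claim that
\begin{gather}\label{eqn:jacobi}
 W\Big(\frac z{c\tau+d},\gamma\tau\Big)
 =\ex\Big(\frac{c\,z\cdot z}{2(c\tau+d)}\Big)W(z,\tau).
\end{gather}
This expresses invariance under the usual action of $\SL_2(\ZZ)$ on Jacobi forms
of weight zero, so it is enough to check it on generators. Under
$\tau\mapsto\tau+1$, the terms $\Theta_{00}$ and $-\Theta_{01}$ are exchanged and
the other two are fixed. Under $\tau\mapsto-1/\tau$, formula \eqref{eqn:inv}
produces the required exponential factor, exchanges $\Theta_{01}$ with
$\Theta_{10}$, and fixes the other two terms, because $(-i)^{12}=1$. This proves
\eqref{eqn:jacobi}. Now put $z=(c\tau+d)x$ and insert \eqref{eqn:Wseries}.
\end{proof}

\subsection{Principal Moduli}\label{sec:pm}

We can now evaluate $W_g$. The result is the eta product identity of
\cite[Lemma 4.8]{DM}.

\begin{lemma}\label{lem:const}
For every $g\in\Co_0$ we have $W_g=\chi_g$.
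\end{lemma}

\begin{proof}
Keep the notation of Lemma \ref{lem:modular}, and let $N$ be the order of $g$,
so that $Nx\in\ZZ^{12}$. Suppose first that $c\equiv0$ and $d\equiv1$ modulo
$2N^2$. Then $cx$ and $(d-1)x$ lie in $2\ZZ^{12}$, and $c|x|^2\in2\ZZ$. So the
exponential in \eqref{eqn:cusp} equals $\ex((\lambda+cx)\cdot x)$, and the
translation $\lambda\mapsto\lambda+cx$ preserves $M$ and $\epsilon$. Hence
$W_g(\gamma\tau)=W_g(\tau)$. That is, the holomorphic function $W_g$ is invariant
under $\Gamma_1(2N^2)$.

Now let $\gamma\in\SL_2(\ZZ)$ be arbitrary. Since $\exp H_{cx}=\wh g^{\,c}$
belongs to $\wh G$, Proposition \ref{prop:ineq} gives $|\lambda+cx|\geq1$ for all
$\lambda\in M$. As $\eta^{12}=q^{1/2}(1+O(q))$, we see from \eqref{eqn:cusp} that
$W_g(\gamma\tau)$ is bounded as $\Im(\tau)\to\infty$. Thus $W_g$ extends
holomorphically to every cusp of the compact curve $X_1(2N^2)$, and is constant.

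To find its value, take $\gamma$ to be the identity and let $\Im(\tau)\to\infty$.
The vectors of length at most one in $M$ are the $\pm u_j$, so the limit is
$\sum_j(\ex(x_j)+\ex(-x_j))=\chi_g$.
\end{proof}

By \eqref{eqn:TW} the trace functions are therefore
\begin{gather}\label{eqn:final}
 T^s_g(2\tau)=\frac{\eta_g(\tau)}{\eta_g(2\tau)}+\chi_g,\qquad
 T^s_{g,\tw}(\tau)=C_g\eta_g(\tau)-\chi_g.
\end{gather}
The eta quotients appearing here are the subject of the following classical
result. Their invariance groups are listed in \cite{CN,K}.

\begin{theorem}[Conway--Norton \cite{CN}, Queen \cite{Q}]\label{thm:CNQ}
Let $g\in\Co_0$. Then $\eta_g(\tau)/\eta_g(2\tau)$ is a principal modulus for a
genus zero group. If $g$ fixes no non-zero vector of $\Lambda$, then
$1/\eta_g(\tau)$ is also a principal modulus for a genus zero group.
\end{theorem}

The two theorems of Duncan and Mack-Crane follow.

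\begin{theorem}\label{thm:main1}
For every $g\in\Co_0$, the function $T^s_g(2\tau)$ is the normalized principal
modulus of a genus zero group.
\end{theorem}

\begin{theorem}\label{thm:main2}
If $g\in\Co_0$ fixes a non-zero vector of $\Lambda$, then $T^s_{g,\tw}=-\chi_g$.
Otherwise $T^s_{g,\tw}$ is a principal modulus for a genus zero group.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
By \eqref{eqn:final} and Theorem \ref{thm:CNQ}, the function $T^s_g(2\tau)$ is a
principal modulus. It is normalized because
$\eta_g(\tau)/\eta_g(2\tau)=q^{-1}-\chi_g+O(q)$.

For the twisted trace, write $\wh g=\exp H_x$ as before. Then
\begin{gather}
 C_g=\tr_S\exp H_{x+\rho}=\prod_{j=1}^{12}2\sin(\pi x_j).
\end{gather}
This vanishes exactly when $1$ is an eigenvalue of $g$. Since $g$ acts on
$\Lambda$ by an integer matrix, that happens exactly when $g$ fixes a non-zero
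lattice vector, and then \eqref{eqn:final} gives $T^s_{g,\tw}=-\chi_g$. Otherwise
$C_g\neq0$, and the holomorphic function $T^s_{g,\tw}$ is obtained from the
principal modulus $1/\eta_g$ by the M\"obius transformation
$w\mapsto C_g/w-\chi_g$. So it is a principal modulus for the same group.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOT} J.~Albert, M.~Okada and Y.~Tachikawa, \emph{The art of orbifolding
by huge non-Abelian groups}, arXiv:2610.36024.

\bibitem{B} R.~E.~Borcherds, \emph{Monstrous moonshine and monstrous Lie
superalgebras}, Invent. Math. \textbf{109} (1992), 405--444.

\bibitem{C} K.~Chandrasekharan, \emph{Elliptic Functions}, Springer, 1985.

\bibitem{ATLAS} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and
R.~A.~Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{CN} J.~H.~Conway and S.~P.~Norton, \emph{Monstrous moonshine}, Bull.
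London Math. Soc. \textbf{11} (1979), 308--339.

\bibitem{D} J.~F.~Duncan, \emph{Super-moonshine for Conway's largest sporadic
group}, Duke Math. J. \textbf{139} (2007), 255--315.

\bibitem{DM} J.~F.~R.~Duncan and S.~Mack-Crane, \emph{The moonshine module for
Conway's group}, Forum Math. Sigma \textbf{3} (2015), e10; arXiv:1409.3829.

\bibitem{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, \emph{Vertex Operator
Algebras and the Monster}, Academic Press, 1988.

\bibitem{FJ} A.~Furet and T.~Johnson-Freyd, \emph{Ground-state degeneracy of
twisted sectors of Conway Moonshine SCFT}, arXiv:2305.05081.

\bibitem{HM} J.~A.~Harvey and G.~W.~Moore, \emph{Moonshine, superconformal
symmetry, and quantum error correction}, arXiv:2003.13700.

\bibitem{K} T.~Kondo, \emph{The automorphism group of Leech lattice and elliptic
modular functions}, J. Math. Soc. Japan \textbf{37} (1985), 337--362.

\bibitem{L} K.~Liu, \emph{On modular invariance and rigidity theorems},
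J. Differential Geom. \textbf{41} (1995), 343--396.

\bibitem{MT} L.~Mandelstam and I.~Tamm, \emph{The uncertainty relation between
energy and time in non-relativistic quantum mechanics}, J. Phys. (USSR)
\textbf{9} (1945), 249--254.

\bibitem{Q} L.~Queen, \emph{Modular functions arising from some finite groups},
Math. Comp. \textbf{37} (1981), 547--580.

\end{thebibliography}

\end{document}
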